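# A one-page proof that the Schmidt arrangement is connected exactly for Euclidean rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stange proved that the Schmidt arrangement of an imaginary quadratic field is connected if the ring of integers is Euclidean, and has infinitely many components otherwise. We give a short, self-contained proof that treats all discriminants at once. Its core is one congruence and one $2\times2$ determinant. The argument also identifies the components with the cosets of the elementary subgroup, for every imaginary quadratic order.

## 1. Introduction

Let $K$ be an imaginary quadratic field with ring of integers $\mathcal O$ and discriminant $\Delta$. The group $\Gamma=\mathrm{SL}_2(\mathcal O)$ acts on the Riemann sphere $\widehat{\mathbb C}$ by Möbius transformations. The *Schmidt arrangement* consists of the circles $g\widehat{\mathbb R}$ with $g\in\Gamma$, where $\widehat{\mathbb R}=\mathbb R\cup\{\infty\}$. Write $\mathcal S\subset\widehat{\mathbb C}$ for their union, with the subspace topology.

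**Theorem 1** (Stange [St, Theorems 1.5 and 7.1]). *The set $\mathcal S$ is connected if and only if $\mathcal O$ is a Euclidean domain. If $\mathcal S$ is disconnected, it has infinitely many connected components.*

### Previous work

To my knowledge, the simplest known proof is the original one, which is still the reference given in [RS]. Its hard direction exhibits a *ghost circle* disjoint from $\mathcal S$. Disjointness is proved by computing Minkowski coordinates of circles and bounding their Pedoe products. This takes separate congruence arguments and estimates for even and odd $\Delta$ [St, Propositions 3.5, 3.7, 3.8 and Lemmas 7.7, 7.8]. The proof also quotes Cohn's theorem on elementary matrices [Co] and the list of Euclidean imaginary quadratic fields.

Sheydvasser [Sh1] extended the method to quaternion orders, again with a case analysis. Martin [Ma1] placed the ghost circles in a larger family of arrangements.

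When $\mathcal O$ is not Euclidean, the elementary matrices generate a subgroup of infinite index in $\Gamma$ [Ni]. There are short geometric proofs of this [Ma2, Sh2]. It implies that the tangency graph of the circles is disconnected, which does not by itself disconnect $\mathcal S$.

### What is new

Section 2 proves Theorem 1 from the definitions. It uses no Minkowski coordinates, no description of how the circles intersect, no cases on $\Delta$, and no quoted theorems.

The separating circle is Stange's, and the easy direction is essentially hers. The new step is the proof that the circle misses $\mathcal S$. Its Hermitian matrix has two $\Gamma$-invariants, the determinant and the off-diagonal entry modulo $\mathcal O$. Together they force the form to be definite along every circle of the arrangement.

Section 3 deduces a stronger statement, which appears to be new: the connected components of $\mathcal S$ are exactly its tangency components.

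Section 4 gives short proofs of the other two main results of [St], on ideal classes and on curvatures. Section 2 does not depend on the later sections.

Two further credits are due. Congruences on Hermitian forms are used in a similar spirit by Jung and Reid [JR]. The parabolic matrix in Step 3 below is a standard device, also used in [Ma2].

## 2. Proof of Theorem 1

Write $\mathcal O=\mathbb Z+\mathbb Z\tau$, where $\tau=e+ih$ with $e\in\{0,\tfrac12\}$ and $h=\tfrac12\sqrt{|\Delta|}\ge\tfrac12\sqrt3$. Put

$$
c=\frac{\tau-|\tau|^2}{\tau-\bar\tau}=\frac12+iy,
\qquad\text{where}\qquad
0<y=\frac{h^2-e(1-e)}{2h}\le\frac h2 . \tag{1}
$$

Then $c+\bar c=1$ and $c\bar\tau+\bar c\tau=|\tau|^2$. These equations say that $|c-1|=|c|=|c-\tau|$, so $c$ is the circumcentre of the closed triangle $T$ with vertices $0,1,\tau$. Define

$$
F(z)=|z-c|^2+1-|c|^2,\qquad F(\infty)=+\infty .
$$

**Lemma.** *The function $F$ has no zero on $\mathcal S$.*

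*Proof.* For $x\in\mathcal O$, the difference $x-\bar x$ is an integer multiple of $\tau-\bar\tau$. So (1) and $\bar c=1-c$ give

$$
c\bar x\equiv cx,\qquad \bar c\bar x\equiv-cx \pmod{\mathcal O}. \tag{2}
$$

The number $F(z)$ is the value at $(z,1)^{\mathsf T}$ of the Hermitian form with matrix

$$
H=\begin{pmatrix}1&-c\\-\bar c&1\end{pmatrix}.
$$

Let $g=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in\Gamma$, and write $g^*Hg=\begin{pmatrix}A&-w\\-\bar w&B\end{pmatrix}$ with $A,B$ real. By (2),

$$
w=c\bar\alpha\delta+\bar c\bar\gamma\beta-\bar\alpha\beta-\bar\gamma\delta
\equiv c(\alpha\delta-\gamma\beta)=c \pmod{\mathcal O}.
$$

Thus $\operatorname{Im}w\in y+h\mathbb Z$, and so $|\operatorname{Im}w|\ge y$ by (1). Taking determinants gives $AB-|w|^2=1-|c|^2=\tfrac34-y^2$. Hence

$$
AB-(\operatorname{Re}w)^2=\tfrac34+(\operatorname{Im}w)^2-y^2>0,
$$

and the real quadratic form $Q(s,t)=As^2-2(\operatorname{Re}w)st+Bt^2$ is definite.

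If $z$ is a finite point of $g\widehat{\mathbb R}$, then $g\,(s,t)^{\mathsf T}=\mu\,(z,1)^{\mathsf T}$ for some real $(s,t)\neq(0,0)$ and some $\mu\in\mathbb C$. Therefore $|\mu|^2F(z)=Q(s,t)\ne0$. ∎

**Step 1. If $\mathcal O$ is Euclidean, then $\mathcal S$ is connected.**

Let $Z$ be the component of $\mathcal S$ containing $\widehat{\mathbb R}$. The group $\Gamma$ permutes the components, so every $g\in\Gamma$ with $g\infty\in Z$ preserves $Z$. This includes the upper triangular matrices and the matrices

$$
M_\lambda=\begin{pmatrix}0&-1\\1&-\lambda\end{pmatrix},\qquad\lambda\in\mathcal O .
$$

Left multiplication by $M_\lambda$ changes a first column $(\alpha,\gamma)$ into $(-\gamma,\alpha-\lambda\gamma)$. By Euclid's algorithm, finitely many such steps make any element of $\Gamma$ upper triangular. So $\Gamma$ preserves $Z$, and $Z=\mathcal S$.

**Step 2. If $\mathcal O$ is not Euclidean, then $|c|>1$.**

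Write $z\in T$ as a convex combination $\sum p_jv_j$ of the vertices. Expanding $z-v_j=(z-c)-(v_j-c)$ gives

$$
\sum_j p_j|z-v_j|^2=|c|^2-|z-c|^2=1-F(z). \tag{3}
$$

So $z$ is within distance $|c|$ of a vertex. The triangles $\pm T+\lambda$ with $\lambda\in\mathcal O$ cover $\mathbb C$. If $|c|<1$, every complex number is therefore at distance less than $1$ from $\mathcal O$, and $\mathcal O$ is Euclidean for the norm.

If $|c|=1$, then $c\in K$ is a root of $X^2-X+1$, so $c\in\mathcal O$. This contradicts $0<\operatorname{Im}c<h$.

**Step 3. If $|c|>1$, then $\mathcal S$ has infinitely many components.**

The set $D=\{F<0\}$ is an open disc with centre $c$ and radius $\sqrt{y^2-3/4}<h/2$. Its boundary misses $\mathcal S$ by the Lemma, so $D\cap\mathcal S$ is open and closed in $\mathcal S$.

To see that it is nonempty, take a large positive integer $m$ with $x=mc\in\mathcal O$. The matrix

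$$
\begin{pmatrix}1+mx&-x^2\\ m^2&1-mx\end{pmatrix}\in\Gamma
$$

sends $\infty$ to $c+m^{-2}\in D$.

The translates $(D\cap\mathcal S)+k\tau$, for $k\in\mathbb Z$, are thus nonempty, open and closed in $\mathcal S$. They are pairwise disjoint because $|\tau|\ge h$. So $\mathcal S$ has infinitely many components.

Steps 1–3 prove Theorem 1. ∎

## 3. The components

In this section, $\mathcal O$ is any imaginary quadratic order and $\Delta$ is its discriminant. Section 2 used maximality only to exclude $|c|=1$, so the Lemma, identity (3) and Step 3 remain valid.

Let $E\le\Gamma$ be generated by the elementary matrices $\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\\lambda&1\end{smallmatrix}\right)$ with $\lambda\in\mathcal O$.

**Theorem 2.** *The map $gE\mapsto gZ$ is a bijection from $\Gamma/E$ to the set of components of $\mathcal S$. Two circles of the arrangement lie in the same component if and only if a finite chain of successively tangent circles of the arrangement joins them. There is one component if $|\Delta|\le12$, and there are infinitely many otherwise.*

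*Proof.* For each unit $\varepsilon$, the group $E$ contains

$$
W_\varepsilon=
\begin{pmatrix}1&\varepsilon\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\varepsilon^{-1}&1\end{pmatrix}
\begin{pmatrix}1&\varepsilon\\0&1\end{pmatrix}
=\begin{pmatrix}0&\varepsilon\\-\varepsilon^{-1}&0\end{pmatrix}.
$$

So it contains $W_\varepsilon W_{-1}=\operatorname{diag}(\varepsilon,\varepsilon^{-1})$, and hence every upper triangular element of $\Gamma$. It also contains $M_\lambda=W_{-1}\left(\begin{smallmatrix}1&-\lambda\\0&1\end{smallmatrix}\right)$.

*Claim. Suppose that $X\subset\mathcal S$ is invariant under $E$ and under $z\mapsto-z$, and that $F>0$ on $X$. Then every $g\in\Gamma$ with $g\infty\in X$ lies in $E$.*

We use induction on the integer $|\gamma|^2$. The case $\gamma=0$ was just treated. Otherwise, some map $z\mapsto\pm z+\lambda$ sends $\alpha/\gamma=g\infty$ into $X\cap T$. By (3), the image is at distance less than $1$ from a vertex of $T$. Hence $|\alpha-\nu\gamma|<|\gamma|$ for some $\nu\in\mathcal O$. The induction hypothesis applies to $M_\nu g$, which proves the claim.

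Each elementary matrix fixes $0$ or $\infty$, so $E$ preserves $Z$. The map $z\mapsto-z$ normalises $\Gamma$ and preserves $\widehat{\mathbb R}$, so it preserves $\mathcal S$ and $Z$. The continuous function $F\colon\widehat{\mathbb C}\to(-\infty,+\infty]$ has no zero on the connected set $Z$, and $F(0)=1$, so it is positive there.

The claim with $X=Z$ now shows that the stabiliser of $Z$ is $E$. Every component contains a circle $g\widehat{\mathbb R}$ and therefore equals $gZ$. This gives the bijection.

If $g\widehat{\mathbb R}$ and $g'\widehat{\mathbb R}$ lie in one component, then $g'=gg_1\cdots g_n$ with each $g_j$ elementary. Each $g_j\widehat{\mathbb R}$ equals $\widehat{\mathbb R}$ or is tangent to it at $0$ or $\infty$. So the circles $gg_1\cdots g_j\widehat{\mathbb R}$ give the required chain. The converse is clear.

Finally, $y$ equals $\sqrt{|\Delta|}/4$ for even $\Delta$ and $(|\Delta|-1)/(4\sqrt{|\Delta|})$ for odd $\Delta$. So $|c|\le1$ exactly when $|\Delta|\le12$. In that case $F\ge0$ everywhere, and the Lemma gives $F>0$ on $\mathcal S$. The claim with $X=\mathcal S$ then yields $E=\Gamma$. If $|c|>1$, Step 3 applies. ∎

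In particular, we recover the results of Cohn and Nica that $E\neq\Gamma$, and indeed $[\Gamma:E]=\infty$, when $|\Delta|>12$.

## 4. The other two theorems of [St]

Let $\mathcal O$ be maximal again. The constructions in this section are Stange's, with shorter verifications.

For $g=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in\mathrm{GL}_2(\mathcal O)$, take the interior of $g\widehat{\mathbb R}$ to be the image of the upper half-plane. Count curvature as negative when the interior contains $\infty$. The signed curvature is then

$$
b(g)=2\operatorname{Im}(\bar\gamma\delta). \tag{4}
$$

This is clear if $\gamma=0$. Otherwise it follows from

$$
g(z)=\frac\alpha\gamma-\frac{\det g}{\gamma^2\,(z+\delta/\gamma)},
$$

because $|\det g|=1$ and $z\mapsto1/z$ sends the half-plane $\operatorname{Im}z>d$ to the interior of a circle of signed curvature $2d$.

### Ideal classes

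For $f\ge1$, let $\mathcal O_f=\mathbb Z+f\mathcal O$, and let $\theta_f\colon\operatorname{Pic}(\mathcal O_f)\to\operatorname{Pic}(\mathcal O)$ be extension of ideals. Two circles are *equivalent* if they differ by a map $z\mapsto\varepsilon z+\lambda$ with $\varepsilon\in\mathcal O^\times$ and $\lambda\in\mathcal O$. By (4), every circle of the arrangement other than a line has unsigned curvature $f\sqrt{|\Delta|}$ for some integer $f\geq1$.

**Theorem 3** ([St, Theorem 1.4]). *For each $f\ge1$, the equivalence classes of circles of the arrangement with curvature $f\sqrt{|\Delta|}$ are in bijection with $\ker\theta_f$.*

*Proof.* Let $L_f$ be the set of sublattices $\Lambda\subset\mathcal O$ of index $f$ with $\Lambda\mathcal O=\mathcal O$. We identify both sets with $L_f/\mathcal O^\times$.

*Circles.* Let $G=\mathrm{GL}_2(\mathcal O)$, and let $P$ be its upper triangular subgroup. Since $G=P\Gamma$, the equivalence classes correspond to the $P$-orbits of circles $g\widehat{\mathbb R}$ with $g\in G$.

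An element of $G$ preserving $\widehat{\mathbb R}$ sends $0,1,\infty$ into $\mathbb Q\cup\{\infty\}$. So it is a scalar times an integer matrix with coprime entries. Its entries generate $\mathcal O$, so the scalar is a unit and the integer matrix lies in $\mathrm{GL}_2(\mathbb Z)$. The classes are therefore the double cosets $P\backslash G/\mathrm{GL}_2(\mathbb Z)$.

The cosets $Pg$ correspond to the bottom rows $(\gamma,\delta)$ up to a unit, and every pair generating $\mathcal O$ occurs. When the curvature is nonzero, this pair is a basis of the lattice $\Lambda=\mathbb Z\gamma+\mathbb Z\delta$, and $\mathrm{GL}_2(\mathbb Z)$ acts by change of basis. By (4), $|b(g)|=2h\,[\mathcal O:\Lambda]$. This gives $L_f/\mathcal O^\times$.

*Ideals.* Let $\Lambda\in L_f$. It contains $f\mathcal O$, so it is an $\mathcal O_f$-module. For $u,v\in\Lambda$ we have $\operatorname{Im}(u\bar v)\in fh\mathbb Z$, which means that $u\bar v\in\mathcal O_f$. Hence

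$$
f\mathcal O=f\mathcal O\,\bar\Lambda\ \subset\ \Lambda\bar\Lambda\ \subset\ \mathbb Z+f\mathcal O .
$$

So $\Lambda\bar\Lambda=d\mathbb Z+f\mathcal O$ for some positive $d\mid f$. This lattice lies in $d\mathcal O$ and generates the unit ideal of $\mathcal O$, so $d=1$. Thus $\Lambda$ is invertible over $\mathcal O_f$, and its class lies in $\ker\theta_f$.

Conversely, each class in $\ker\theta_f$ has a representative $\Lambda$ with $\Lambda\mathcal O=\mathcal O$, unique up to $\mathcal O^\times$. Put $n=[\mathcal O:\Lambda]$. By the previous paragraph, $\Lambda$ is also invertible over $\mathcal O_n$. An invertible ideal determines its order as $\{x\in K:x\Lambda\subset\Lambda\}$, so $n=f$. ∎

### Curvatures

Two oriented circles of the arrangement are *immediately tangent* if they are tangent, their interiors are disjoint, and no third circle of the arrangement has one of them in each of its two closed sides.

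**Theorem 4** ([St, Theorems 1.2 and 4.7]). *Let $C=g\widehat{\mathbb R}$, with $g\in\Gamma$, carry either orientation, and let $b$ be its signed curvature. There is exactly one circle immediately tangent to $C$ at each point $g(p/q)$ with $p,q$ coprime integers, and there are no others. Its curvature is*

$$
\sqrt{|\Delta|}\;|p\gamma+q\delta|^2-b .
$$

Here $p\gamma+q\delta$ is the reduced denominator of the point of tangency.

*Proof.* Let $C'=g'\widehat{\mathbb R}$, with $g'\in\Gamma$, be tangent to $C$. For real $s,t$, write $g'^{-1}g\,(s,t)^{\mathsf T}=(u,v)^{\mathsf T}$. Then $g(s/t)\in C'$ exactly when the integral quadratic form $h^{-1}\operatorname{Im}(u\bar v)$ in $s,t$ vanishes. By tangency, this form has a single real projective root, which must be rational.

The same holds with $g$ and $g'$ exchanged. Multiplying each on the right by an element of $\mathrm{SL}_2(\mathbb Z)$, we may assume that the point of tangency is $g\infty=g'\infty$. This reduces the theorem to $(p,q)=(1,0)$.

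Now $g^{-1}g'$ is upper triangular, so $g^{-1}C'$ is a line through a point of $\mathcal O$. It is parallel to $\mathbb R$, so it equals $\widehat{\mathbb R}+k\tau$ for some nonzero integer $k$. All these lines belong to the arrangement.

A circle separating two parallel lines is a parallel line between them. So immediate tangency means that $k=\pm1$, on the exterior side of $\widehat{\mathbb R}$, with the two interiors facing away from each other. By (4), consecutive circles $g(\widehat{\mathbb R}+k\tau)$, oriented alike, have curvatures

$$
2\operatorname{Im}\bigl(\bar\gamma(\delta+k\tau\gamma)\bigr)=b(g)+2hk|\gamma|^2 .
$$

To make the interiors disjoint, we reverse the orientation of the circle with the smaller $k$. The two curvatures then sum to $2h|\gamma|^2=\sqrt{|\Delta|}\,|\gamma|^2$. ∎
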